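\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\eps}{\varepsilon}

\title{The fractional Nirenberg equation under a flatness hypothesis: existence in degree zero without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} We study the prescribed $\sigma$-curvature equation on $S^n$, $0<\sigma<n/2$, for a positive function $K$ whose critical points have arbitrary flatness orders in $(1,n)$. The index criterion of Abdelhedi, Chtioui and Hajaiej for orders $\beta\le n-2\sigma$ gives nothing as soon as one local maximum has order less than $n-2\sigma$. We prove that all such maxima except the global one can be deleted from the count, and so can the saddles of such orders outside an explicit exceptional class. We also prove a criterion which involves no index sum. Both results give solutions when the total degree is zero, with no pinching or symmetry assumption. The proofs use a commutative product on the sublevel sets of the energy.\\
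{\bf MSC:} 35J60, 35B33, 35R11, 58E05.\\
{\bf Key words:} Fractional Laplacian, $\sigma$-curvature, flatness condition, critical points at infinity, divided powers.}

\section{Introduction and main results}

Conformally covariant operators of fractional order give a nonlocal version of Nirenberg's question: which functions on the round sphere are curvatures of conformal metrics? For $n\ge2$ and $0<\sigma<n/2$, the question is whether one can solve
\begin{equation}\label{eq}
P_\sigma u=c(n,\sigma)Ku^{\frac{n+2\sigma}{n-2\sigma}},\qquad u>0\ \text{ on }S^n,\qquad u\in H^\sigma(S^n).
\end{equation}
Here $P_\sigma$ multiplies the spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$, and $c(n,\sigma)=P_\sigma1$. Stereographic projection turns $P_\sigma$ into $(-\Delta)^\sigma$.

Throughout, $K\in C^1(S^n)$ is positive and satisfies the following flatness condition.

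\medskip\noindent
$(f)_\beta$ \ Each critical point $y$ of $K$ is the origin of geodesic normal coordinates in which
$$K(x)=K(y)+\sum_{k=1}^nb_k|x_k|^{\beta}+R(x),\qquad |\nabla R(x)|=o(|x|^{\beta-1}),$$
where $\beta=\beta(y)\in(1,n)$, $b_k=b_k(y)\ne0$ and $\sum_kb_k\neq0$.

\medskip
The classical sufficient conditions say that a signed count of the critical points at infinity differs from $1$, that is, that the total degree is not zero. For $\sigma=1$ see \cite{BC2,BCCH,Li}. In the fractional case, Jin, Li and Xiong \cite{JLX1,JLX3} treated $n-2\sigma<\beta<n$, and Abdelhedi, Chtioui and Hajaiej \cite{ACH} treated $1<\beta\le n-2\sigma$ for $\sigma<1$. Later criteria of this type, including orders $\sigma\ge1$, are in \cite{AAC,LTWZ,ASCG}; see also \cite{ABM}. When the count equals $1$, solutions have been found from Morse inequalities or conditions on intersection numbers \cite{BA,CA}, and under a pinching condition on $\max K/\min K$ \cite{MM,TZ}. Our aim is to find solutions when the count equals $1$, all Morse inequalities hold, and $K$ is not pinched.

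We need some notation. Put $\nu=\frac{n-2\sigma}2$, let $\cK$ be the critical set of $K$, and let
$$\cK^+=\Big\{y\in\cK:\sum_kb_k(y)<0\Big\},\qquad \cK_{n-2\sigma}=\{y\in\cK:\beta(y)=n-2\sigma\}.$$
For $y\in\cK^+$ let $i(y)=\sharp\{k:b_k(y)>0\}$. The point $y$ is a local maximum if $i(y)=0$ and a \emph{saddle} otherwise. We fix a global maximum point $y_0$ of $K$, and for $x\in S^n$ and $S\subset\cK^+$ we set
$$w(x)=K(x)^{-\frac{n-2\sigma}{2\sigma}},\quad w_0=w(y_0),\quad w(S)=\sum_{y\in S}w(y),\quad i(S)=\sharp S-1+\sum_{y\in S}i(y).$$
For $y\ne z$ in $\cK^+$ define
$$m_{yy}=\frac{n-2\sigma}{n}\,\frac{-\sum_kb_k(y)}{K(y)^{\frac n{2\sigma}}}\int_{\R^n}\frac{|x_1|^{\beta(y)}\,dx}{(1+|x|^2)^n},\qquad
m_{yz}=-\frac{\bar c\,|y-z|^{-2\nu}}{[K(y)K(z)]^{\frac{n-2\sigma}{4\sigma}}},$$
where $|y-z|$ is the distance in $\R^{n+1}$ and $\bar c=\int_{\R^n}(1+|x|^2)^{-\frac{n+2\sigma}2}dx$. We call $S\subset\cK^+$ \emph{admissible} if
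$$\frac1{\beta(y)}+\frac1{\beta(z)}\ge\frac2{n-2\sigma}\qquad\text{for all }y\neq z\text{ in }S,$$
and we write $y\sim z$ when $y\ne z$ and equality holds. For $\sigma=1$, this way of comparing two orders goes back to Chen and Lin \cite{CL}. For a nonempty admissible $S$ let
$$f_S(t)=\sum_{y\in S}m_{yy}t_y+\sum_{y,z\in S,\ y\sim z}m_{yz}\,t_y^{\nu/\beta(y)}t_z^{\nu/\beta(z)},\qquad
\rho(S)=\min_{t_y\ge0,\ \sum t_y=1}f_S(t),$$
where the second sum runs over ordered pairs. The function $f_S$ is convex and homogeneous of degree one. If $S\subset\cK_{n-2\sigma}$, then $\rho(S)$ is the least eigenvalue of the interaction matrix $(m_{yz})$ of \cite{ACH}.\footnote{The off-diagonal entries printed there carry an extra factor $2^{n-2\sigma}$, which amounts to measuring the $b_k$ in stereographic coordinates. For $n=4$ and $\sigma=1$, our matrix is a positive multiple of the one in \cite{Li}.} We assume

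\medskip\noindent
$(A_1)$ \ $\rho(S)\ne0$ for every nonempty admissible $S$.

\medskip
Let $\cP$ consist of the empty set and the admissible sets with $\rho(S)>0$. Its nonempty members are the critical points at infinity. We call $y\in\cK^+$ \emph{free} if $S\cup\{y\}\in\cP$ for all $S\in\cP$.

Suppose for a moment that all orders are at most $n-2\sigma$. Then every point of $\cK^+\setminus\cK_{n-2\sigma}$ is free, and
\begin{equation}\label{factor}
1-\sum_{\emptyset\ne S\in\cP}(-1)^{i(S)}=\Big(1-\sum_{\emptyset\ne S\in\cP,\ S\subset\cK_{n-2\sigma}}(-1)^{i(S)}\Big)\prod_{y\in\cK^+\setminus\cK_{n-2\sigma}}\big(1-(-1)^{i(y)}\big).
\end{equation}
The main theorem of \cite{ACH} gives a solution when \eqref{factor} is not zero. It therefore requires $i(y)$ to be odd at every point of $\cK^+\setminus\cK_{n-2\sigma}$. A single local maximum of order less than $n-2\sigma$ makes \eqref{factor} vanish. It also makes all Morse inequalities hold, because it contributes a factor $1+T$ to the polynomial $\sum_{S\in\cP}T^{i(S)+1}$.

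We show that such factors can be cancelled. For $y\in\cK^+$, let $D_y$ be a small closed disc centred at $y$ in the coordinate plane of the directions with $b_k>0$. It has dimension $i(y)$, and $w<w(y)$ on $D_y\setminus\{y\}$. We call a saddle $y\in\cK^+$ \emph{exceptional} if both of the following hold.
\begin{itemize}
\item[$(E_1)$] In $\{w<w(y)\}$, the sphere $\partial D_y$ is not homologous mod $2$ to any cycle, possibly empty, contained in $\{w<w(y)-w_0\}$.
\item[$(E_2)$] There are $S_1,S_2\in\cP$ with $i(S_1)=i(y)-1$, $i(S_2)=2i(y)+1$ and
$$w(y)-w_0\le w(S_1)<w(S_2)-w(y)<w(y).$$
\end{itemize}
Local maxima are never exceptional. Our main result is the following.

\begin{thm}\label{T1}
Let $0<\sigma<n/2$, and let $K$ satisfy $(A_1)$ and $(f)_\beta$ with $1<\beta(y)<n$. Let $Y\subset\cK^+\setminus\{y_0\}$ be any set of free points containing no exceptional saddle. If
$$\sum_{\emptyset\ne S\in\cP,\ S\cap Y=\emptyset}(-1)^{i(S)}\ne1,$$
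then \eqref{eq} has a solution. More generally, \eqref{eq} has a solution unless
\begin{equation}\label{morse}
\sum_{S\in\cP,\ S\cap Y=\emptyset}T^{\,i(S)+1}=(1+T)Q(T)
\end{equation}
for a polynomial $Q$ with nonnegative integer coefficients.
\end{thm}

The choice $Y=\emptyset$ gives the usual kind of criterion; the new point is that $Y$ may be nonempty. Our second result involves no index sum and puts no condition on the free saddles. It uses the following hypothesis.

\medskip\noindent
$(A_2)$ \ If $z\in\cK^+$ is a saddle, $S\in\cP$, $i(S)=i(z)-1$ and $0<w(z)-w(S)<w_0$, then $S\cup\{z\}\in\cP$.

\medskip\noindent
It holds in particular when every saddle in $\cK^+$ is free.

\begin{thm}\label{T2}
Let $0<\sigma<n/2$, and let $K$ satisfy $(A_1)$, $(A_2)$ and $(f)_\beta$ with $1<\beta(y)<n$. If the global maximum point $y_0$ is not free, then \eqref{eq} has a solution.
\end{thm}

In the range of \cite{ACH}, these theorems allow us to drop the product in \eqref{factor}.

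\begin{cor}\label{C}
Let $0<\sigma<n/2$, and let $K$ satisfy $(A_1)$ and $(f)_\beta$ with $1<\beta(y)\le n-2\sigma$. Suppose that $K$ attains its maximum at some point of $\cK_{n-2\sigma}$ and that
\begin{equation}\label{red}
\sum_{\emptyset\ne S\in\cP,\ S\subset\cK_{n-2\sigma}}(-1)^{i(S)}\neq1 .
\end{equation}
Then \eqref{eq} has a solution in each of the following cases:
\begin{itemize}
\item[(a)] no saddle $y\in\cK^+\setminus\cK_{n-2\sigma}$ with $i(y)$ even is exceptional, which is always true if $n=2$;
\item[(b)] $(A_2)$ holds, which is always true if $\cK^+\cap\cK_{n-2\sigma}$ consists of local maxima.
\end{itemize}
\end{cor}

By \eqref{factor}, case (a) contains the main theorem of \cite{ACH}. Here are two situations in which the total degree is zero and we obtain a solution.
\begin{itemize}
\item $\cK^+$ consists of two or more maxima of order $n-2\sigma$, which include $y_0$ and satisfy $m_{yy}m_{zz}<m_{yz}^2$ in pairs, together with an arbitrary collection of points of lower order containing a local maximum.
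\item $n=4$, $\sigma=1$, $K$ is a Morse function, and $\cK^+$ consists of three maxima $y_0,y_1,y_2$, with $|\Delta K|$ small at $y_0,y_2$ and large at $y_1$. The only sets in $\cP$ with more than one point are then $\{y_0,y_1\}$ and $\{y_1,y_2\}$, so the sum in \cite{BCCH,Li} is $3-2=1$.
\end{itemize}

The global maximum cannot be deleted. Indeed, let $K$ decrease strictly along the meridians, with order less than $n-2\sigma$ at the poles. Then $\cK^+=\{y_0\}$ and the sum in \eqref{red} is $0$, but the Kazdan--Warner identity \cite{JLX3} rules out solutions. The non-solvable Morse functions on $S^3$ in \cite{MM,GLM} show that points which are not free cannot be deleted in general, and that $(A_2)$ cannot be omitted from Theorem \ref{T2}. One case is left open: we do not know whether Corollary \ref{C} remains true when (a) and (b) both fail.

The proofs rest on a commutative and associative operation for which the energy is subadditive. It makes the critical points at infinity the basis of an algebra, in which the free points generate an exterior factor that we can remove. Several ingredients are borrowed. The analysis near infinity follows Bahri \cite{Ba} and Bahri--Coron \cite{BC1}, who also introduced the mod $2$ topology of sums of bubbles. The duality is Toland's \cite{To}, and the subadditivity is a dual form of the convexity in the density used in \cite{BBL}. Divided squares are due to Cartan \cite{Ca}, and killing cycles by adjoining variables is Tate's construction \cite{Ta}.

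Section 2 sets up the variational framework and the product. Section 3 describes the critical points at infinity, and Section 4 proves the results above. The expansions we need are proved in the appendix.

\section{Preliminary results}

Put $q=\frac{2n}{n-2\sigma}$, $p=q-1$ and $r=q/p\in(1,2)$. Let $H=H^\sigma(S^n)$, with $\|u\|^2=\int uP_\sigma u$. The operator $G=P_\sigma^{-1}$ maps $L^r$ to $H$, and its kernel is a positive multiple of $|x-x'|^{-2\nu}$. Hence the solutions of \eqref{eq} are, up to a constant factor, the nonzero critical points of
$$I(u)=\frac12\|u\|^2-\frac1q\int Ku_+^q .$$
This functional is $C^2$, and $I''$ is bounded and uniformly continuous on bounded sets. Since $I(u)-\frac1qI'(u)u=\frac\sigma n\|u\|^2$, the sets $\{I\le c,\ \|I'\|\le1\}$ are bounded. We write $I^c=\{I<c\}$. All chains and homology groups have coefficients in $\F$.

\emph{From now on we assume that $(f)_\beta$ and $(A_1)$ hold and that \eqref{eq} has no solution.}

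By \cite{CLO,Li2}, the positive solutions in $H$ of $P_\sigma\delta=\delta^p$ are the bubbles
$$\delta_{a,\lambda}(x)=c_0\Big(\frac{\lambda}{1+(\lambda^2-\frac14)|x-a|^2}\Big)^\nu,\qquad a\in S^n,\ \lambda\ge\tfrac12,$$
where $c_0=c_0(n,\sigma)$. The conformal group acts isometrically on $H$ and transitively on the bubbles. This identifies the set of bubbles with hyperbolic space, with polar coordinates $(a,\log2\lambda)$. Derivatives in $(a,\lambda)$ are measured in the hyperbolic metric, for which $\lambda\partial_\lambda$ and the $\lambda^{-1}\partial_{a_k}$ are almost orthonormal when $\lambda$ is large.

Put $\omega=\int\delta_{a,\lambda}^q$, $c_*=c_0^q/2$ and $\alpha(x)=K(x)^{-1/(p-1)}$. We multiply $w$ by the constant $\sigma\omega/n$, which changes none of the hypotheses. Then $I(\alpha(a)\delta_{a,\lambda})\to w(a)$ as $\lambda\to\infty$.

For $\xi=(\xi_1,\dots,\xi_k)$ with $\xi_i=(a_i,\lambda_i)$, write
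$$\delta_i=\delta_{a_i,\lambda_i},\quad\alpha_i=\alpha(a_i),\quad\eps_{ij}=\langle\delta_i,\delta_j\rangle\ \ (i\ne j),\quad U_\xi=\sum\alpha_i\delta_i,\quad L=\sum\log\lambda_i .$$
Let $E_\xi$ be the orthogonal complement of the $\delta_i$ and their first derivatives in $\xi_i$, and let $H_\xi=\operatorname{span}\{\delta_i\}\oplus E_\xi$. Let $V(k,\eps)$ be the set of $u$ such that $\|u-U_\xi\|<\eps$ for some $\xi$ with all $1/\lambda_i$ and $\eps_{ij}$ less than $\eps$. In particular $V(0,\eps)$ is a ball about $0$, on which we put $L=0$. The next lemma collects classical facts \cite{St,BC1,Ba}.

\begin{lem}\label{std}
(a) If $I(u_m)$ is bounded above and $I'(u_m)\to0$, then along a subsequence $u_m\in V(k,\eps_m)$, with $k\ge0$ fixed and $\eps_m\to0$.

(b) Let $k\ge1$ and let $\eps$ be small. Each $u\in V(k,\eps)$ can be written, uniquely up to order, as $u=\sum s_i\delta_i+v$ with $v\in E_\xi$ and with $u-U_\xi$, $1/\lambda_i$, $\eps_{ij}$ small. The parameters are smooth in $u$, with bounded first and second derivatives. For a unit vector $e$ at $\xi_i$, we have $d\xi(u)[\alpha_i\partial_e\delta_i]=e+o(1)$ as $\eps\to0$.

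(c) For these $\xi$, $I''(U_\xi)$ is uniformly coercive on $E_\xi$. In a ball of fixed radius about $U_\xi$ in $H_\xi$, the restriction $I|_{H_\xi}$ has exactly one critical point $\bar u(\xi)$. It is nondegenerate, and in this ball
\begin{equation}\label{LS}
\|u-\bar u(\xi)\|\le C\,\|I'(u)|_{H_\xi}\|.
\end{equation}
The map $\bar u$ is $C^1$, the function $F=I\circ\bar u$ is $C^2$, and $I'(\bar u)=dF\circ d\xi(\bar u)$.
\end{lem}

\begin{proof}
(a) Identify $H$ with $\dot H^\sigma(\R^n)$. By \cite{Ge}, a subsequence is a sum of asymptotically orthogonal translated and dilated profiles and of a remainder which is small in $L^q$. Each profile solves $P_\sigma\psi=K_\infty\psi_+^p$. Here $K_\infty$ is a conformal image of $K$ if the translations and dilations converge, and is otherwise the value of $K$ at the point of concentration. Profiles of the first kind vanish by assumption. The others are multiples of bubbles, so there are finitely many. The remainder then tends to $0$ in $L^q$, and hence in $H$, because $u_m=G(K(u_m)_+^p)+o(1)$.

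(b) Testing against the bubbles shows that two representations of $u$ have close parameters after relabelling. As $\eps\to0$, the Gram matrix of the $\delta_i$ and their first derivatives tends to a fixed invertible matrix. All derivatives of $\xi_i\mapsto\delta_i$ are bounded, by conformal invariance. So the implicit function theorem applies with uniform constants.

(c) Take $v\in E_\xi$ with $\|v\|=1$, along a sequence with $\eps\to0$. Apply the conformal isometry which sends $\delta_i$ to the constant bubble, and let $v^i$ be a weak limit of the images of $v$. Then $\sum\|v^i\|^2\le1$, and each $v^i$ is orthogonal to the harmonics of degrees $0$ and $1$. Let $\Lambda_1=p\,c(n,\sigma)$ and $\Lambda_2$ be the eigenvalues of $P_\sigma$ in degrees $1$ and $2$. Since $KU_\xi^{p-1}-\sum\delta_i^{p-1}\to0$ in $L^{n/2\sigma}$,
$$p\int KU_\xi^{p-1}v^2\to\Lambda_1\sum_i\int(v^i)^2\le\Lambda_1/\Lambda_2<1 .$$
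This is the coercivity. Also $I''(U_\xi)\delta_i=(1-p)\delta_i+o(1)$, so the Hessian is uniformly invertible on $H_\xi$. The inverse and implicit function theorems give $\bar u$ and \eqref{LS}. Finally $I'(\bar u)$ vanishes on $H_\xi=\ker d\xi(\bar u)$. This gives the last identity, which shows that $dF$ is $C^1$.
\end{proof}

The product is defined in the dual variable. On $X=\{f\in L^r(S^n):f\ge0\}$ put
$$\Phi(f)=\frac1r\int K^{1-r}f^r-\frac12\int fGf,\qquad X^c=\{\Phi<c\},\qquad f\oplus g=(f^r+g^r)^{1/r}.$$
The operation $\oplus$ is continuous, commutative and associative, with unit $0$.

\begin{lem}\label{dual}
The map $G:X^c\to I^c$ is a homotopy equivalence for every $c$, and
$$\Phi(f\oplus g)\le\Phi(f)+\Phi(g).$$
\end{lem}

\begin{proof}
The function $\mathcal L(u,f)=\frac12\|u\|^2-\int uf+\frac1r\int K^{1-r}f^r$ on $H\times X$ is convex in each variable. Its minimum in $u$ is $\Phi(f)$, attained at $Gf$. Its minimum in $f$ is $I(u)$, attained at $Ku_+^p$. Linear homotopies in one variable at a time show that $f\mapsto(Gf,f)$ and $(u,f)\mapsto u$ are homotopy equivalences $X^c\to\{\mathcal L<c\}\to I^c$.

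Since $r<2$, the function $h=f\oplus g$ satisfies $h\ge(f^2+g^2)^{1/2}$. Hence $h(x)h(x')\ge f(x)f(x')+g(x)g(x')$. The inequality follows, because the kernel of $G$ is positive and the first term of $\Phi$ is additive.
\end{proof}

On the normalized singular chains of $X$ define $xx'=\oplus_*(x\times x')$, where $\times$ is the shuffle product. This product is commutative and associative, and satisfies the Leibniz rule for the boundary $d$. Its unit $1$ is the point $0\in X$. Let $\ell(x)$ be the maximum of $\Phi$ on the support of $x$, with $\ell(0)=-\infty$. Then $\ell(dx)\le\ell(x)$ and $\ell(xx')\le\ell(x)+\ell(x')$.

\begin{lem}\label{div}
Let $x,x'$ be chains of degree $k\ge1$. Then $x^2=0$. There is a chain $\gamma(x)$ of degree $2k$, supported in $\operatorname{supp}x\oplus\operatorname{supp}x$, such that
$$\gamma(x+x')=\gamma(x)+\gamma(x')+xx',\qquad\text{and}\qquad d\gamma(x)=x\,dx\quad\text{if }k\ge2 .$$
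\end{lem}

\begin{proof}
Let $\varsigma$ exchange the factors of $X\times X$, so that $\oplus_*\varsigma=\oplus_*$. We use only simplices of $X\times X$ whose two components are simplices of dimension at most $k$ or degeneracies of these. If such a simplex has dimension greater than $k$ and is fixed by $\varsigma$, it is degenerate. So every $\varsigma$-invariant normalized chain of degree greater than $k$ has the form $z+\varsigma z$, and is killed by $\oplus_*$.

In particular $x\times x=z+\varsigma z$ and $x^2=0$. Put $\gamma(x)=\oplus_*z$. Two choices of $z$ differ by an invariant chain, so $\gamma(x)$ is well defined, and the formula for $\gamma(x+x')$ follows. The chain $dz+x\times dx$ is invariant and has degree $2k-1$, which exceeds $k$ if $k\ge2$. Applying $\oplus_*$ gives $d\gamma(x)=x\,dx$.
\end{proof}

The energy levels at infinity are reached only in the limit, so we work with sequences of chains. Fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. In each degree, take the sequences $x=(x_m)$ of chains with $\ell(x):=\lim_\cU\ell(x_m)<+\infty$, modulo those with $\ell(x)=-\infty$. They form a commutative differential graded $\F$-algebra $\cA$, in which Lemma \ref{div} and the inequalities for $\ell$ still hold. Set
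$$\cA^c=\{\ell\le c\},\qquad\cA^{<c}=\{\ell<c\},\qquad\cB^c=H_*(\cA^c/\cA^{<c}),\qquad\cB=\bigoplus_c\cB^c .$$
If $x\in\cA^c$ and $dx\in\cA^{<c}$, we denote the class of $x$ in $\cB^c$ by $[x]_c$. The rule $[x]_c[x']_{c'}=[xx']_{c+c'}$ makes $\cB$ an algebra.

Define $j_m:[0,m]\times S^n\to X$ by $j_m(s,a)=s\,\delta_{a,m}^p$. Uniformly in $a$,
\begin{equation}\label{ray}
\Phi(j_m(s,a))=\omega\Big(\frac{s^r}r\big(K(a)^{1-r}+o(1)\big)-\frac{s^2}2\Big).
\end{equation}
The limit has a unique maximum point $s=\alpha(a)$, with value $w(a)$. For a chain $Z$ in $S^n$, let $JZ\in\cA$ be the sequence $(j_m)_*([0,m]\times Z)$. Then $\ell(JZ)\le\max_Zw$. The end $s=m$ has level $-\infty$, and the end $s=0$ is constant. Hence $dJZ=J\,dZ$ if $\deg Z\ge1$, and $dJZ=1$ if $Z$ is a point.

For $y\in\cK^+$ and $S\subset\cK^+$ we triangulate $D_y$ and put
$$e_y=JD_y,\qquad e_S=\prod_{y\in S}e_y,\qquad e_\emptyset=1 .$$
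Then $e_S$ has degree $i(S)+1$, $\ell(e_S)\le w(S)$ and $\ell(de_S)<w(S)$. We abbreviate $[e_S]_{w(S)}$ to $[e_S]$. Note that
\begin{equation}\label{unit}
de_y=1\qquad\text{if $y$ is a local maximum.}
\end{equation}

\section{Characterization of the critical points at infinity for $1<\beta<n$}

This section determines the homology carried by the critical points at infinity, together with its product.

\begin{thm}\label{struct}
\begin{itemize}
\item[(i)] If $(c_1,c_2]$ does not meet $w(\cP)$, then $H_*(\cA^{c_2}/\cA^{c_1})=0$.
\item[(ii)] The classes $[e_S]$, $S\in\cP$, form a basis of $\cB$.
\item[(iii)] $[e_S]=0$ if $S\subset\cK^+$ and $S\notin\cP$. Moreover $[\gamma(e_y)]_{2w(y)}=0$ for all $y\in\cK^+$.
\end{itemize}
\end{thm}

We deduce the theorem from two propositions. The first bounds the homology from above.

\begin{prop}\label{upper}
If $c_1<c_2$ are not in $w(\cP)$, then
$$\dim H_*(I^{c_2},I^{c_1})\le\sharp\{S\in\cP:c_1<w(S)<c_2\}.$$
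\end{prop}

The second detects the classes $e_S$. A point $a_y$ near $y\in\cK$ is written in the coordinates of $(f)_\beta$, and $a_y^+$ denotes its components with $b_k>0$. For $S\in\cP$ and small $\varrho>0$, let $\mathcal V_S$ be the open set of functions $u=\sum_{y\in S}s_y\delta_{a_y,\lambda_y}+v$, $v\in E_\xi$, with
$$|s_y-\alpha(y)|<\varrho,\qquad\|v\|+\sum_{y\in S}\big(|a_y|+\lambda_y^{-1}\big)<\varrho .$$
Define $\pi_S:\mathcal V_S\to\R^{i(S)+1}$ by $\pi_S(u)=(s_y-\alpha(y),a_y^+)_{y\in S}$. For $S=\emptyset$, this is the zero map on a ball about $0$.

\begin{prop}\label{lower}
Let $S\in\cP$ and let $\varrho$ be small. There is $c>0$ such that, whenever $\pi_S(u)=0$,
$$I(u)\ge w(S)+c\Big(\|v\|^2+\sum_{y\in S}\big(|a_y|^{\beta(y)}+\lambda_y^{-\beta(y)}\big)\Big).$$
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{struct}]
By Lemma \ref{dual}, Proposition \ref{upper} also holds for the sets $X^c$.

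(i) Let $x\in\cA^{c_2}$ with $dx\in\cA^{c_1}$. There are $\eta_m>0$, tending to $0$ along $\cU$, such that $x_m$ is a cycle of the pair $(X^{c_2+\eta_m},X^{c_1+\eta_m})$. For $\cU$-almost all $m$ this pair has no homology. Hence $x\in d\cA^{c_2}+\cA^{c_1}$.

(ii) Fix $c$, and let $S\in\cP$ with $w(S)=c$. By Proposition \ref{lower}, for small $\eta$ the set $\mathcal W_S=\pi_S^{-1}(0)\cap I^{c+\eta}$ is closed in $I^{c+\eta}$ and does not meet $I^c$. Using $G$, excision and $\pi_S$, we obtain an intersection number
$$\iota_S:H_*(X^{c+\eta},X^c)\to H_*(I^{c+\eta},I^{c+\eta}\setminus\mathcal W_S)\to H_*(\R^{i(S)+1},\R^{i(S)+1}\setminus\{0\})=\F .$$
Taking limits along $\cU$ gives a linear form on $\cB^c$, which we also call $\iota_S$.

Let $S'\subset\cK^+$ with $w(S')=c$. The $m$-th term of $e_{S'}$ is the image of the cell $\prod_{y\in S'}([0,m]\times D_y)$ under $\phi_m=\bigoplus_yj_m(s_y,a_y)$. Fix a small cell $\Pi$ about the point $(\alpha(y),y)_{y\in S'}$. By \eqref{ray} and subadditivity, $\Phi\circ\phi_m<c$ outside the interior of $\Pi$ for large $m$. On $\Pi$ the bubbles concentrate at separated points, so $G\phi_m=\sum s_y\delta_{a_y,m}+o(1)$ in $H$. If $S'\ne S$, these functions lie outside $\mathcal V_S$. If $S'=S$, then $\pi_SG\phi_m$ is uniformly close to $(s_y-\alpha(y),a_y^+)_y$ on $\Pi$, and has degree one. Thus
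\begin{equation}\label{kron}
\iota_S[e_{S'}]=1\ \text{ if }S'=S,\qquad\iota_S[e_{S'}]=0\ \text{ otherwise.}
\end{equation}

It remains to show that a class $[x]_c$ killed by all the $\iota_S$ is zero. Choose $c'<c$ close to $c$, and $\eta_m>0$ tending to $0$ along $\cU$, so that the $m$-th terms of $x$ and of the $e_S$ with $w(S)=c$ are cycles of $(X^{c+\eta_m},X^{c'})$ for $\cU$-almost all $m$. By Proposition \ref{upper} and \eqref{kron}, the terms of the $e_S$, $S\in\cP$, form a basis of the homology of this pair, dual to the $\iota_S$. So $x_m$ is trivial in this pair, and $[x]_c=0$.

(iii) The first assertion follows from \eqref{kron}. For the second, consider a point $f=j_m(s,a)\oplus j_m(s',a')$ with $a,a'\in D_y$ and $\Phi(f)\ge2w(y)$. By \eqref{ray}, $s$ and $s'$ are bounded and $a,a'\to y$. Hence $0\le Gf\le s\delta_{a,m}+s'\delta_{a',m}$ tends to $0$ away from $y$. A set $S\in\cP$ with $w(S)=2w(y)$ contains a point other than $y$, near which the elements of $\mathcal V_S$ have $L^q$ norm bounded below. So $Gf\notin\mathcal V_S$ for large $m$, and all the $\iota_S$ vanish on $\gamma(e_y)$.
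\end{proof}

For Proposition \ref{upper} we need a lemma on approximate Lagrange multipliers. For nonempty $S\in\cP$, the function
$$g_S(t)=c_*f_S(t)-\sum_{y\in S}\frac{\log t_y}{\beta(y)}$$
is proper and bounded below on $(0,\infty)^S$, with positive definite Hessian. Let $t^S$ be its unique critical point. We fix a small $\eps_0$ for which Lemma \ref{std} applies to the finitely many values of $k$ in question.

\begin{lem}\label{lagr}
Let $k\ge1$. Consider a sequence of functions $u\in V(k,\eps_0)$ and of positive numbers $\tau\to0$ such that $\|I'(u)+\tau L'(u)\|=o(\tau)$. Along a subsequence, the $a_i$ converge to $k$ distinct points which form a set $S\in\cP$. Labelling the bubbles by $S$, we have
$$\lambda_ya_y\to0,\qquad\lambda_y^{-\beta(y)}/\tau\to t_y^S .$$
In particular $\tau\le Ce^{-L/k}$.
\end{lem}

\begin{proof}
By Lemma \ref{std}(a), $\lambda_i\to\infty$ and $\eps_{ij}\to0$. We use the notation of the appendix and put $\mu=\Theta+\tau$. We pass to a subsequence on which $a_i\to y_i$ and all the ratios below have limits. Let $\bar\tau$, $\bar\theta_i$, $\bar\eps_{ij}$ be the limits of $\tau/\mu$, $\theta_i/\mu$, $\eps_{ij}/\mu$.

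Since $L'(u)$ vanishes on $H_\xi$, \eqref{LS} gives $u-\bar u(\xi)=o(\tau)$. Hence $\nabla F+\tau\nabla L=o(\tau)$ by Lemma \ref{std}. Proposition \ref{A2} then gives
\begin{equation}\label{bal}
\frac{\alpha_i^q}q\nabla\widehat K(\xi_i)+\sum_{j\ne i}\alpha_i\alpha_j\nabla_{\xi_i}\eps_{ij}=\tau\nabla\log\lambda_i+o(\mu).
\end{equation}

Write $j\prec i$ if $\lambda_j/\lambda_i$ is not $o(N_{ij})$. In that case $\lambda_j/\lambda_i\to\infty$ and $\lambda_i|a_i-a_j|$ is bounded, so $y_i=y_j$. If $j\not\prec i$, Proposition \ref{A2}(i) gives
\begin{equation}\label{pull}
\lambda_i\partial_{\lambda_i}\eps_{ij}=-(\nu+o(1))\eps_{ij},\qquad\lambda_i^{-1}\nabla_{a_i}\eps_{ij}=o(\eps_{ij}).
\end{equation}
Call $i$ \emph{active} if $\bar\tau+\bar\theta_i+\sum_j\bar\eps_{ij}>0$. At least one index is active.

Let $i$ be active, and suppose that $\bar\eps_{ij}=0$ for all $j\prec i$. By \eqref{bal} and \eqref{pull},
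\begin{equation}\label{bal2}
\lambda_i^{-1}\nabla_a\widehat K(\xi_i)=o(\mu),\qquad
\frac{\alpha_i^q}q\lambda_i\partial_\lambda\widehat K(\xi_i)=\tau+\nu\sum_{j\neq i}\alpha_i\alpha_j\eps_{ij}+o(\mu).
\end{equation}
If $\bar\theta_i$ were zero, the second relation would show that $i$ is not active. So $\bar\theta_i>0$. The first relation and Proposition \ref{A1} then show that $y_i\in\cK$ and that $\lambda_ia_i$ tends to a critical point of $Q_{y_i}$, that is, to $0$. The second relation gives $Q_{y_i}(0)\le0$, and $Q_{y_i}(0)\neq0$ by $(f)_\beta$. Therefore
\begin{equation}\label{good}
y_i\in\cK^+,\qquad\lambda_ia_i\to0,\qquad\lambda_i^{-\beta(y_i)}/\mu\to t_i\in(0,\infty).
\end{equation}
Moreover no index $l$ satisfies $i\prec l$, since this would give $\theta_l/\mu\ge\lambda_l^{-\beta(y_i)}/\mu\to\infty$.

Now suppose that some pair $i\prec l$ has $\bar\eps_{il}>0$, and choose one with $\lambda_i$ largest. Then $i$ is active and $\bar\eps_{ij}=0$ for all $j\prec i$. This contradicts what we have just proved. So there is no such pair, and \eqref{bal2} and \eqref{good} hold for every active index.

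Two active indices with the same limit point would have $N_{ij}$ bounded, which is impossible. Hence the active indices correspond to distinct points, forming a set $S\subset\cK^+$. For $y\ne z$ in $S$, the interaction $\eps_{yz}\le\mu$ is comparable to $\mu^{\nu/\beta(y)+\nu/\beta(z)}$. So $S$ is admissible, and $\bar\eps_{yz}>0$ exactly when $y\sim z$. By \eqref{const1} and \eqref{const2}, the limit of the second relation in \eqref{bal2} is
$$c_*\,\beta(y)\,t_y\,\partial_yf_S(t)=\bar\tau\qquad(y\in S).$$
If $\bar\tau=0$, then $t$ minimizes the convex homogeneous function $f_S$. This gives $\rho(S)=0$, contrary to $(A_1)$. So $\bar\tau>0$, and all indices are active. All partial derivatives of $f_S$ at $t$ are positive, and $f_S(t')\ge\nabla f_S(t)\cdot t'$ for all $t'\ge0$. Hence $\rho(S)>0$. Finally, $t/\bar\tau$ is a critical point of $g_S$. The last assertion follows from $\lambda_y^{-1}\ge\lambda_y^{-\beta(y)}\ge c\tau$.
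\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{upper}]
We work in $I^{c_2+2}$. By Lemma \ref{std}(a), there are $k_0$ and $\eta_0>0$ such that $\{\|I'\|\le2\eta_0\}$ lies in the disjoint union of the sets $V(k,\eps_0)$, $0\le k\le k_0$. Let $\chi$ be a smooth cut-off function of $\|I'(u)\|$, equal to $1$ below $\eta_0$ and to $0$ above $2\eta_0$. For small $\kappa>0$ put
$$I_\kappa=I-\kappa\chi e^{-\kappa L}.$$
Then $\|I_\kappa-I\|_{C^1}\le C\kappa$.

\medskip\noindent\underline{Step 1: a perturbation with known critical points.}
A critical point of $I_\kappa$ has $\|I'\|\le C\kappa$. So it solves $I'+\tau L'=0$ with $\tau=\kappa^2e^{-\kappa L}$. In $V(0,\eps_0)$ the only such point is $0$, which is nondegenerate. To the others we apply Lemma \ref{lagr}, with $\kappa\to0$. The bound $\tau\le Ce^{-L/k}$ gives $L=O(\log\frac1\kappa)$, so $\tau/\kappa^2\to1$.

For nonempty $S\in\cP$, define coordinates $(\zeta,t)$ by $\zeta_y=\lambda_ya_y$ and $\lambda_y^{-\beta(y)}=\kappa^2t_y$. Fix a small closed ball $B_S$ about $(0,t^S)$. By the above, for small $\kappa$ every nonzero critical point of $I_\kappa$ has $\xi$ in one of these balls. On $B_S$ we have $\Theta=O(\kappa^2)$, and Propositions \ref{A1} and \ref{A2} give
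$$F-\kappa e^{-\kappa L}=\text{const}+\kappa^2(F_S+h_\kappa),\qquad h_\kappa\to0\ \text{ in }C^1(B_S),$$
where
$$F_S(\zeta,t)=g_S(t)+c_*\sum_{y\in S}m_{yy}t_y\Big(\frac{Q_y(\zeta_y)}{Q_y(0)}-1\Big).$$
The only critical point of $F_S$ is $(0,t^S)$, and it is nondegenerate.

Let $\psi$ be a fixed smooth function supported inside $B_S$ and equal to $1$ near the centre. Subtract $\kappa^2\chi\cdot(\psi h_\kappa)(\xi(u))$ from $I_\kappa$ for each $S$, and call the result $\tilde I$. Where $\chi=1$, the difference $\tilde I-I$ depends only on $\xi$. So a critical point of $\tilde I$ with $\xi\in B_S$ equals $\bar u(\xi)$, where $\xi$ is critical for $F_S+(1-\psi)h_\kappa$. For small $\kappa$, this forces $\xi$ to be the centre of $B_S$.

Thus $\tilde I$ has at most one critical point for each $S\in\cP$, and no others. It is nondegenerate, and its level is $w(S)+o(1)$. Also $|\tilde I-I|\le2\kappa$. We now fix a small $\kappa<1/k_0$.

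\medskip\noindent\underline{Step 2: a pseudo-gradient.}
We claim that, for $\eta$ small and $L_0$ large, on the closed set $\mathcal T=\{\|I'\|\le\eta,\ L\ge L_0\}$ we have
\begin{equation}\label{angle}
\|\tilde I'+tL'\|\ge\eta\|\tilde I'\|\qquad\text{for all }t\ge0 .
\end{equation}
Otherwise there is a sequence with $I'\to0$, $L\to\infty$ and $\|\tilde I'+tL'\|=o(\|\tilde I'\|)$. Along it, $\tilde I'=I'+\kappa^2e^{-\kappa L}L'\to0$. Since $\|L'\|$ is bounded above and below, $t$ is comparable to $\|\tilde I'\|$. Hence Lemma \ref{lagr} applies with $\tau=t+\kappa^2e^{-\kappa L}$. It gives $\kappa^2e^{-\kappa L}\le Ce^{-L/k_0}$, which is false for large $L$.

Inequality \eqref{angle} says that there is a unit vector $h$ with $L'h\le0$ and $\tilde I'h\le-\eta\|\tilde I'\|$. A small change of $h$ makes $L'h<0$. A partition of unity now gives a bounded, locally Lipschitz field $W$ on the set of regular points, with
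$$\tilde I'W\le-\tfrac\eta2\|\tilde I'\|,\qquad\text{and}\qquad L'W\le0\ \text{ on }\mathcal T .$$
At each critical point choose linear coordinates in which the Hessian is $|x_+|^2-|x_-|^2$. In a small neighbourhood, disjoint from $\mathcal T$, glue $W$ to the field $(-x_+,x_-)$.

Every forward orbit of $W$ on which $\tilde I$ is bounded below accumulates at a critical point. Indeed, suppose that one does not. Then $\int^\infty\|\tilde I'\|\,dt<\infty$ along it. The speed is bounded, and $\tilde I''$ is bounded where $\tilde I'$ is small, so $\tilde I'\to0$. If $L$ stayed bounded along a sequence of times tending to infinity, \eqref{LS} would give a subsequence converging to a critical point (to $0$ if $k=0$). So $L\to\infty$ and $I'\to0$. The orbit then eventually stays in $\mathcal T$, where $L$ does not increase. This is a contradiction.

\medskip\noindent\underline{Step 3: counting.}
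Let $\mathcal O_1\subset\mathcal O_2$ be open and forward invariant, and suppose that every orbit in $\mathcal O_2$ enters $\mathcal O_1$. Then the flow carries each compact subset of $\mathcal O_2$ into $\mathcal O_1$, so $H_*(\mathcal O_2,\mathcal O_1)=0$.

Let $c'<c<c''$, and suppose that $[c',c'']$ contains no critical value of $\tilde I$ other than $c$. Let $\mathcal O$ be the union of $\{\tilde I<c\}$ and of small boxes $\{|x_+|<s,\ |x_-|<2s\}$ about the critical points of level $c$. Let $\mathcal O'$ be obtained from $\mathcal O$ by removing the discs $\{x_-=0\}$ of these boxes. The remark above applies to $\mathcal O\subset\{\tilde I<c''\}$ and to $\{\tilde I<c'\}\subset\mathcal O'$. Hence $H_*(\{\tilde I<c''\},\{\tilde I<c'\})\cong H_*(\mathcal O,\mathcal O')$. By excision, each box contributes at most one dimension.

Adding over the critical values, we obtain the required bound for the pair $(\{\tilde I<c_2-2\kappa\},\{\tilde I<c_1-2\kappa\})$, which is contained in $(I^{c_2},I^{c_1})$. Chains have compact supports, so any finite set of classes in $H_*(I^{c_2},I^{c_1})$ comes from this pair when $\kappa$ is small. The proposition follows.
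\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{lower}]
The case $S=\emptyset$ is clear. Otherwise, it suffices to prove the inequality along a subsequence of any sequence with $\pi_S(u)=0$, $v\to0$ and
$$\mu:=\sum_{y\in S}\big(|a_y|^{\beta(y)}+\lambda_y^{-\beta(y)}\big)\to0 .$$
By Young's inequality and admissibility, $\Theta\le C\mu$. Define $t_y=O(\mu)$ by
$$c_*m_{yy}t_y=I(\alpha(y)\delta_{a_y,\lambda_y})-w(y)=\frac{\alpha(y)^q}q\big(K(y)\omega-\widehat K(\xi_y)\big).$$
We claim that
$$t_y\ge(1+o(1))\lambda_y^{-\beta(y)},\qquad t_y\ge c\big(|a_y|^{\beta(y)}+\lambda_y^{-\beta(y)}\big).$$
Recall that $a_y^+=0$. If $\lambda_ya_y\to\zeta$, then $Q_y(\zeta)\le Q_y(0)<0$, and the claim follows from Proposition \ref{A1}(iii) and \eqref{const1}. If $\lambda_y|a_y|\to\infty$, then $K(y)-K(a_y)\ge c|a_y|^{\beta(y)}$ and $\theta_y=o(|a_y|^{\beta(y)})$, and the claim follows from Proposition \ref{A1}(i).

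Put $U=u-v$. Proposition \ref{A2}(iii) and \eqref{const2} now give
$$I(U)\ge w(S)+c_*f_S(t)-o(\mu)\ge w(S)+c\mu,$$
because $\rho(S)>0$. Since $U-U_\xi=O(\mu)$ and $r<2$, Proposition \ref{A2}(ii) gives $\|I'(U)\|^2=o(\mu)$. By the coercivity on $E_\xi$, we conclude that $I(U+v)\ge I(U)+c\|v\|^2-o(\mu)$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We keep the assumption that \eqref{eq} has no solution. We first lower the boundaries of the $e_y$ as far as possible.

\begin{lem}\label{opt}
For each $y\in\cK^+$ there is $\tilde e_y\in e_y+\cA^{<w(y)}$, of the same degree as $e_y$, such that $c_y:=\ell(d\tilde e_y)<w(y)$ and either $c_y<0$ or $[d\tilde e_y]_{c_y}\ne0$. For a local maximum we may take $\tilde e_y=e_y$, with $c_y=0$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{unit}. In general, suppose that no representative has $c_y<0$. By Theorem \ref{struct}(i), a cycle of level $c\ge0$ is homologous in $\cA^c$ to a cycle in $\cA^{c'}$, where $c'$ is the largest element of $w(\cP)$ not exceeding $c$. So there is a least $c\in w(\cP)$ such that $d\tilde e_y\in\cA^c$ for some representative, and $c<w(y)$. If $[d\tilde e_y]_c$ were zero, we could change $\tilde e_y$ by an element of $\cA^c$ to get $d\tilde e_y\in\cA^{<c}$. The preceding remark would then contradict the minimality of $c$.
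\end{proof}

Put $\tilde e_S=\prod_{y\in S}\tilde e_y$, which represents $[e_S]$.

\begin{lem}\label{desc}
Let $c_1<c_2$, and let $x\in\cA^{c_2}$ be homogeneous, with $dx\in\cA^{c_1}$ and $[x]_{c_2}=0$. Suppose that $\ell(d\tilde e_S)<c_1$ for every $S\in\cP$ with $c_1<w(S)<c_2$ and $i(S)+1=\deg x$. Then $[dx]_{c_1}=0$.
\end{lem}

\begin{proof}
Adding to $x$ a boundary, or one of these $\tilde e_S$, does not change $[dx]_{c_1}$. Since $[x]_{c_2}=0$, a first such move brings $x$ into $\cA^{<c_2}$. Theorem \ref{struct}(i) lets us descend through any interval which misses $w(\cP)$. Theorem \ref{struct}(ii) lets us pass each of the finitely many points of $w(\cP)$ in $(c_1,c_2)$. We end with $x\in\cA^{c_1}$, and then $[dx]_{c_1}=0$.
\end{proof}

We shall apply this to divided squares. Let $y$ be a saddle with $c_y\ge0$. Then $\deg\tilde e_y\ge2$, and Lemma \ref{div} and Theorem \ref{struct}(iii) give
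\begin{equation}\label{sq}
[\gamma(\tilde e_y)]_{2w(y)}=0,\qquad[d\gamma(\tilde e_y)]_{w(y)+c_y}=[e_y]\,[d\tilde e_y]_{c_y}=\sum_{S\in\mathcal F_y}[e_{S\cup\{y\}}].
\end{equation}
Here $\mathcal F_y\subset\cP$ is the nonempty family defined by $[d\tilde e_y]_{c_y}=\sum_{S\in\mathcal F_y}[e_S]$. Its members satisfy $i(S)=i(y)-1$ and $w(S)=c_y<w(y)$, so they do not contain $y$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We prove \eqref{morse}. The first assertion then follows by setting $T=-1$.

\medskip\noindent\underline{Step 1: the points of $Y$ carry cycles.}
We claim that each saddle $y\in Y$ has a representative $e_y'\in e_y+\cA^{<w(y)}$ with $\ell(de'_y)<w(y)-w_0$.

If $(E_1)$ fails, there is a chain $Z$ in $\{w<w(y)\}$ such that $d(D_y+Z)$ lies in $\{w<w(y)-w_0\}$. We take $e_y'=J(D_y+Z)$.

If $(E_2)$ fails, we take $e'_y=\tilde e_y$. To see that this works, suppose that $c_y\ge w(y)-w_0$, and pick $S_1\in\mathcal F_y$. Since $y$ is free, the last sum in \eqref{sq} is not zero. Apply Lemma \ref{desc} to $x=\gamma(\tilde e_y)$. Its last hypothesis must fail, so there is $S_2\in\cP$ with $i(S_2)=2i(y)+1$ and $w(y)+w(S_1)<w(S_2)<2w(y)$. This is $(E_2)$, a contradiction.

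For a local maximum $y\in Y$ put $e'_y=e_y$. For every $y\in Y$ define
$$\hat e_y=e_y'+e_{y_0}\,de'_y\in\cA^{w(y)} .$$
Since $de_{y_0}=1$, we have $d\hat e_y=0$. By Lemma \ref{div}, $\hat e_y^2=0$. The class $[\hat e_y]_{w(y)}$ equals $[e_y]$, unless $y$ is another global maximum point, in which case it equals $[e_y]+[e_{y_0}]$.

Let $\cB_Y$ be the span of the $[e_S]$ with $S\in\cP$ and $S\cap Y=\emptyset$. By Theorem \ref{struct} it is a subalgebra, and it contains $[e_{y_0}]$. The family $\cP$ is closed under taking subsets, and the points of $Y$ are free. Hence $\cB$ is the tensor product of $\cB_Y$ with the exterior algebra on the $[e_y]$, $y\in Y$. Adding $[e_{y_0}]$ to some of these generators defines an automorphism which fixes $\cB_Y$. Therefore
\begin{equation}\label{tensor}
\cB=\cB_Y\otimes\bigotimes_{y\in Y}\big(\F\,1\oplus\F\,[\hat e_y]\big).
\end{equation}

\noindent\underline{Step 2: killing these cycles.}
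Let $\cD=\bigoplus_j\cA\,t^{(j)}$, where $j=(j_y)_{y\in Y}$ runs over the multi-indices of nonnegative integers. Give the symbol $t^{(j)}$ degree $\sum j_y(i(y)+2)$ and level $j\cdot w=\sum j_yw(y)$. Define
$$\partial(x\,t^{(j)})=(dx)\,t^{(j)}+\sum_{y:\ j_y\ge1}\hat e_yx\,t^{(j-1_y)},\qquad\cD^c=\bigoplus_j\cA^{c-j\cdot w}\,t^{(j)},$$
and define $\cD^{<c}$ in the same way. The $\hat e_y$ are commuting cycles of square zero, so $\partial^2=0$. Also $\partial$ preserves $\cD^c$ and $\cD^{<c}$.

Filter these complexes by $\sum j_y$. In each degree this filtration is finite. By Theorem \ref{struct}(i), $\cD^{c_2}/\cD^{c_1}$ is acyclic whenever $(c_1,c_2]$ misses the locally finite set $\{w(S)+j\cdot w:S\in\cP\}$. Taking a direct limit, we see that $\cD^{<c}/\cD^{c_1}$ is acyclic for $c_1$ slightly less than $c$.

Next consider the spectral sequence of this filtration on $\bigoplus_c\cD^c/\cD^{<c}$. Its first page is $\bigoplus_j\cB\,t^{(j)}$, with differential $b\,t^{(j)}\mapsto\sum_y[\hat e_y]b\,t^{(j-1_y)}$. By \eqref{tensor}, this is the tensor product of $\cB_Y$ with one complex for each $y\in Y$. That complex has basis $t^{(l)}$, $[\hat e_y]t^{(l)}$ $(l\ge0)$ and differential $t^{(l)}\mapsto[\hat e_y]t^{(l-1)}$, so its homology is spanned by $t^{(0)}$. The second page is therefore concentrated in $j=0$, and
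\begin{equation}\label{loc}
H_*(\cD^c/\cD^{<c})\cong\cB_Y\cap\cB^c\qquad\text{for every }c .
\end{equation}

\noindent\underline{Step 3: conclusion.}
Take $c_1<-w_0$ and $c_2>\max w(\cP)$. By Step 2 and exact sequences, the natural map
$$\cD^{c_2}/\cD^{c_1}\longrightarrow\cD^{c_2+w_0}/\cD^{c_1+w_0}$$
is an isomorphism in homology. It is also null-homotopic, because $x=\partial(e_{y_0}x)+e_{y_0}\partial x$. So $\cD^{c_2}/\cD^{c_1}$ is acyclic. This complex has a finite filtration whose quotients are either acyclic or have the homology \eqref{loc}. The Poincar\'e polynomials of the quotients add up to the left side of \eqref{morse}. The long exact sequences of the filtration now give \eqref{morse}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We show that $y_0$ is free. Let $g=\min_{y\in\cK^+}(w(y)-c_y)$. Then $0<g\le w_0$, since $c_{y_0}=0$. By the Leibniz rule, $\ell(d\tilde e_S)\le w(S)-g$ for all $S$. Hence the last hypothesis of Lemma \ref{desc} holds whenever $c_2-c_1=g$.

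Suppose that $g<w_0$. The minimum is then attained at a saddle $z$, and $c_z=w(z)-g>0$. By Lemma \ref{desc} and \eqref{sq},
$$\sum_{S\in\mathcal F_z}[e_{S\cup\{z\}}]=0 .$$
By $(A_2)$, all the sets $S\cup\{z\}$ in this nonempty sum belong to $\cP$. This contradicts Theorem \ref{struct}(ii). So $g=w_0$.

Now suppose that $S\in\cP$ and $S\cup\{y_0\}\notin\cP$; in particular $y_0\notin S$. By Theorem \ref{struct}(iii), $x=e_{y_0}\tilde e_S$ has class zero at the level $w(S)+w_0$. Its boundary $dx=\tilde e_S+e_{y_0}d\tilde e_S$ lies in $\cA^{w(S)}$. Lemma \ref{desc} gives
$$[e_S]=[e_{y_0}]\,[d\tilde e_S]_{w(S)-w_0}.$$
The right side is a sum of basis elements indexed by sets containing $y_0$, and the left side is not. This contradiction shows that $y_0$ is free.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
Choose $y_0\in\cK_{n-2\sigma}$. In case (a), let $Y$ be the set of points of $\cK^+\setminus\cK_{n-2\sigma}$ with $i(y)$ even. Restricting \eqref{factor} to the sets disjoint from $Y$ removes exactly the vanishing factors of the product, so Theorem \ref{T1} applies. If $n=2$, then $i(y)\le1$ on $\cK^+$, so there is no saddle with $i(y)$ even.

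In case (b), note that if $y_0$ were free, pairing $S$ with $S\cup\{y_0\}$ would make the sum in \eqref{red} equal to $1$. So $y_0$ is not free, and Theorem \ref{T2} applies.
\end{proof}

\appendix
\section{Appendix}

We prove here the expansions used above. They are of the type introduced in \cite{Ba}, and we state them along sequences.

Put $\widehat K(a,\lambda)=\int K\delta_{a,\lambda}^q$. For a sequence with $a\to y$ and $\lambda\to\infty$, let
$$\theta=\frac1\lambda\quad\text{if }y\notin\cK,\qquad\theta=\frac{|a|^{\beta(y)-1}}\lambda+\frac1{\lambda^{\beta(y)}}\quad\text{if }y\in\cK .$$
For $y\in\cK$ and $\zeta\in\R^n$ let
$$Q_y(\zeta)=\sum_kb_k\int_{\R^n}\frac{|x_k+\zeta_k|^{\beta(y)}}{(1+|x|^2)^n}\,dx .$$
Each integral is a smooth even function of $\zeta_k$ with positive second derivative. So $0$ is the only critical point of $Q_y$, and it is nondegenerate. For $y\in\cK^+$,
\begin{equation}\label{const1}
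-\frac{\alpha(y)^q}q\,c_0^q\,Q_y(0)=c_*m_{yy}.
\end{equation}

\begin{prop}\label{A1}
\begin{itemize}
\item[(i)] $\int|K-K(a)|\delta_{a,\lambda}^q\le C\theta$ and $|\nabla\widehat K|\le C\theta$.
\item[(ii)] If $y\notin\cK$, or if $y\in\cK$ and $\lambda|a|\to\infty$, then $\lambda^{-1}|\nabla_a\widehat K|\ge c\theta$.
\item[(iii)] If $y\in\cK$ and $\lambda a$ is bounded, then $\widehat K-K(y)\omega-c_0^q\lambda^{-\beta(y)}Q_y(\lambda a)$ and its gradient are $o(\lambda^{-\beta(y)})$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\delta=\delta_{a,\lambda}$. Since $\int\delta^q$ is constant, $\nabla\widehat K=\int(K-K(a))\nabla(\delta^q)$, and $|\nabla\delta|\le C\delta$. Substitute $x'=\exp_a(x/\lambda)$. The measure $\delta^qdx'$ is bounded by $C(1+|x|^2)^{-n}dx$. It converges to $c_0^q(1+|x|^2)^{-n}dx$, and its derivatives in $(a,\lambda)$ converge to the corresponding derivatives under translation and dilation.

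If $y\in\cK$, then $|\nabla K|\le C\operatorname{dist}(\cdot,y)^{\beta-1}$, so $|K(x')-K(a)|\le C\theta(|x|+|x|^\beta)$. If $y\notin\cK$, the bound is $C\theta|x|$. Since $1<\beta<n$, this proves (i) and allows dominated convergence.

In case (ii), $(K(x')-K(a))/\theta$ converges along subsequences to a nonzero linear function of $x$, because all $b_k$ are nonzero. In case (iii), if $\lambda a\to\zeta$, then $\lambda^\beta(K(x')-K(y))\to\sum b_k|x_k+\zeta_k|^\beta$. Both assertions follow.
\end{proof}

Now take a sequence of configurations $\xi$ with $a_i\to y_i$, $\lambda_i\to\infty$ and $\eps_{ij}\to0$. Put
$$\Theta=\sum_i\theta_i+\sum_{i\ne j}\eps_{ij},\qquad
N_{ij}=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\Big(\lambda_i-\frac1{4\lambda_i}\Big)\Big(\lambda_j-\frac1{4\lambda_j}\Big)|a_i-a_j|^2 .$$

\begin{prop}\label{A2}
\begin{itemize}
\item[(i)] $\eps_{ij}=(c_0^q\bar c+o(1))N_{ij}^{-\nu}$ and $\nabla\log\eps_{ij}=-(\nu+o(1))\nabla\log N_{ij}=O(1)$. In particular, if $y_i\neq y_j$ lie in $\cK^+$, then
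\begin{equation}\label{const2}
\alpha_i\alpha_j\eps_{ij}=(-2c_*m_{y_iy_j}+o(1))(\lambda_i\lambda_j)^{-\nu}.
\end{equation}
\item[(ii)] $\|I'(U_\xi)\|\le C\Theta^{1/r}$.
\item[(iii)] If $s_i-\alpha_i\to0$, then $I(\sum s_i\delta_i)=\sum I(s_i\delta_i)-\sum_{i<j}\alpha_i\alpha_j\eps_{ij}+o(\Theta)$.
\item[(iv)] $\displaystyle\nabla_{\xi_i}F=-\frac{\alpha_i^q}q\nabla\widehat K(\xi_i)-\sum_{j\ne i}\alpha_i\alpha_j\nabla_{\xi_i}\eps_{ij}+o(\Theta)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $N_{ij}=2\cosh\operatorname{dist}(\xi_i,\xi_j)$. By conformal invariance, $\eps_{ij}=\int\delta_i^p\delta_j$ is a function of $N_{ij}$ alone. So we may take $\lambda_i=\frac12$, in which case $\delta_i$ is constant and $N_{ij}\sim2\lambda_j$. Then $\lambda_j^\nu\delta_j\le C|x-a_j|^{-2\nu}$, and pointwise $\lambda_j^\nu\delta_j\to c_0|x-a_j|^{-2\nu}$ and $\lambda_j\partial_{\lambda_j}\log\delta_j\to-\nu$. Dominated convergence gives (i), since $\int_{S^n}|x-a|^{-2\nu}=2^{2\sigma}\bar c$.

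Let $M_1\ge M_2$ be, at each point, the two largest of the $\delta_i$, with $M_2=0$ if $k=1$. Put $s=\min(2,p)>1$. The same dominated convergence, applied to $\int\delta_i^q\min(1,\delta_j/\delta_i)^s$, gives
\begin{equation}\label{small1}
\int M_1^{q-s}M_2^s=o(\Theta).
\end{equation}
We also have
\begin{equation}\label{small2}
\int|K-K(a_i)|\,\delta_i^p\delta_j=o(\eps_{ij}).
\end{equation}
Indeed, $K$ is continuous, $\eps_{ij}\ge c(\lambda_i\lambda_j)^{-\nu}$, and the integral outside a fixed ball about $a_i$ is $O(\lambda_i^{-p\nu}\lambda_j^{-\nu})$.

(ii) Write $U=U_\xi$ and $\mathcal E=\sum_i|K-K(a_i)|\delta_i^p+M_1^{p-1}M_2$. Then $|P_\sigma U-KU^p|\le C\mathcal E$. Since $(M_1^{p-1}M_2)^r\le M_1^pM_2$, Proposition \ref{A1}(i) gives $\int\mathcal E^r\le C\Theta$.

(iii) We have
$$\Big|\Big(\sum_is_i\delta_i\Big)^q-\sum_i(s_i\delta_i)^q-q\sum_{i\ne j}(s_i\delta_i)^ps_j\delta_j\Big|\le CM_1^{q-s}M_2^s .$$
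Now use \eqref{small1}, \eqref{small2} and $K(a_i)\alpha_i^{p-1}=1$.

(iv) Let $Z=\partial_e\delta_i$, where $e$ is a unit vector at $\xi_i$. Then $|Z|\le C\delta_i$ and $P_\sigma Z=p\delta_i^{p-1}Z$. Put $h=\bar u(\xi)-U$. By (ii) and \eqref{LS}, $\|h\|\le C\Theta^{1/r}$. Pointwise,
$$|(\delta_i^{p-1}-KU^{p-1})Z|\le C\mathcal E,\qquad|(U+h)_+^p-U^p-pU^{p-1}h|\,|Z|\le C(U^{p-1}h^2+|h|^q).$$
Hence $I'(\bar u)Z-I'(U)Z=O(\Theta^{2/r})=o(\Theta)$. Next, distinguishing whether or not $\delta_i=M_1$, we find
$$\Big|U^p-\sum_j(\alpha_j\delta_j)^p-p(\alpha_i\delta_i)^{p-1}\sum_{j\ne i}\alpha_j\delta_j\Big|\,\delta_i\le CM_1^{q-s}M_2^s .$$
We have $\langle\delta_i,Z\rangle=0$, and $\langle\delta_j,Z\rangle=\int\delta_j^pZ=p\int\delta_i^{p-1}\delta_jZ=\partial_e\eps_{ij}$ for $j\neq i$. With \eqref{small1} and \eqref{small2}, this gives
$$I'(U)Z=-\frac{\alpha_i^p}q\,\partial_e\widehat K(\xi_i)-\sum_{j\ne i}\alpha_j\,\partial_e\eps_{ij}+o(\Theta).$$
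Finally, $\alpha_iI'(\bar u)Z=\partial_eF+o(|\nabla F|)$ by Lemma \ref{std}. This yields first $|\nabla F|=O(\Theta)$, and then (iv).
\end{proof}

\end{document}
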